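\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{THEA}{Theorem A}
\newtheorem*{THEB}{Theorem B}
\newtheorem*{THEC}{Theorem C}
\newtheorem*{COR}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pb}{\mathbb{P}}
\renewcommand{\a}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\tL}{\widetilde L}
\newcommand{\tI}{\widetilde I}

\begin{document}

\title{Optimal boundary regularity for the stable Kolmogorov process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a particle whose velocity is a symmetric $\a$-stable L\'evy process, killed on leaving a domain of $\R^d$. We find the order of its survival probability near the grazing set, and the optimal H\"older regularity up to the boundary for the associated fractional kinetic equation. The H\"older exponent is $\a/(\a+2)$ in convex domains, and in all smooth domains if $\a>1$. For $\a=1$ it is an explicit function of the curvature and the speed. For $\a<1$, continuity up to the boundary fails in every smooth non-convex domain. The starting point is a lower tail estimate for the integrated stable process with a power drift of either sign, which answers a question of Profeta and Simon.
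\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Let $L$ be a real strictly stable L\'evy process of index $\a\in(0,2)$, with $\rho=\Pb[L_1>0]\in(0,1)$. For $\a=1$ this is a Cauchy process with a linear drift. Set
$$I_t\,=\,\int_0^t L_s\,ds,\qquad \theta\,=\,\frac{\rho}{1+\a(1-\rho)},\qquad \chi\,=\,\a\theta .$$
Since $\a\rho\le 1$, one has $\chi<\a\wedge 1$. Profeta and Simon proved in Theorem A of \cite{PS15} that, for every $x<0$ and $y\in\R$,
\begin{equation}\label{flat}
\Pb[x+ys+I_s<0\;\;\forall s\le t]\;\asymp\; t^{-\theta},\qquad t\to\infty,
\end{equation}
where $\asymp$ means that the ratio of the two sides stays between two positive constants. In Theorem C of \cite{PS19} they showed that the corresponding lower tail estimate is unchanged by a positive drift $\mu t^{1+\gamma}$ with $\gamma\a>1$, and they left open the case of a negative drift. We first remove this restriction.

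\begin{THEA} Assume $\gamma\a>1$. For every $\mu\in\R$, one has
$$\Pb\Big[\sup_{0\le t\le 1}\{I_t+\mu t^{1+\gamma}\}\le\eps\Big]\;\asymp\;\eps^{\frac{\chi}{\a+1}},\qquad\eps\to0.$$
\end{THEA}

Our main results concern a situation where drifts of both signs are imposed by the geometry. For the rest of this introduction, $L$ is a symmetric stable process in $\R^d$, with
$$\E[e^{{\rm i}\xi\cdot L_t}]\;=\;e^{-tN(\xi)^\a}$$
for a $1$-homogeneous function $N$ which is positive outside the origin. The choice $N(\xi)=|\xi|$ corresponds to the fractional Laplacian. Under $\Pb_z$, with $z=(x,v)$, the stable Kolmogorov process is
$$Z_t\;=\;(X_t,V_t)\;=\;(x+tv+I_t,\;v+L_t).$$
Given a bounded open set $\Om\subset\R^d$, let $\tau=\inf\{t>0,\,X_t\notin\Om\}$. We say that $\Om$ is of class $C^{k,\gamma}$, with $\gamma\in(0,1]$, if $\Om=\{\Phi<0\}$ for some $\Phi\in C^{k,\gamma}_b(\R^d)$ whose gradient does not vanish on $\{\Phi=0\}$. The outer unit normal is denoted by $n$, and the grazing set is
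$$\Gamma\;=\;\{(x,v),\;x\in\partial\Om,\;v\cdot n(x)=0\}.$$
If $k=2$, the second fundamental form is $\kappa(x,v)=\nabla^2\Phi(x)(v,v)/|\nabla\Phi(x)|$ for $(x,v)\in\Gamma$. It is non-negative when $\Om$ is convex. We also set
\begin{equation}\label{curv}
\omega(x,v)\,=\,\frac{\kappa(x,v)}{N(n(x))}\qquad\mbox{and}\qquad \vartheta(x,v)\,=\,\frac{\pi+2\arctan\omega(x,v)}{3\pi-2\arctan\omega(x,v)}\,\in\,(0,1).
\end{equation}

\begin{THEB} Let $z_0=(x_0,v_0)\in\Gamma$ and $n=n(x_0)$. For every small enough $t>0$, one has
$$\Pb_{(x_0-\eps n,\,v_0)}[\tau>t]\;\asymp\;\eps^{\lambda},\qquad\eps\to0,$$
in each of the following cases.

\smallskip

{\em (a)} $\a>1$, $\Om$ is of class $C^{1,\gamma}$ with $\gamma\a>1$, and $\lambda=\frac{\a}{(\a+1)(\a+2)}$.

\smallskip

{\em (b)} $\a=1$, $\Om$ is of class $C^{2,\beta}$ for some $\beta>0$, and $\lambda=\vartheta(z_0)/2$.

\smallskip

{\em (c)} $\a<1$, $\Om$ is of class $C^{2,\beta}$ for some $\beta>0$, and
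$$\lambda\;=\;\left\{\begin{array}{ll} 1/2&\mbox{if }\kappa(z_0)>0,\\ 0&\mbox{if }\kappa(z_0)<0,\\ \frac{\a}{(\a+1)(\a+2)}&\mbox{if }v_0=0.\end{array}\right.$$
\end{THEB}

Along a grazing ray the curvature acts as a drift $\kappa t^2/2$, which competes with fluctuations of size $t^{1+1/\a}$. This explains the transition at $\a=1$. In (b), the exponent $\lambda$ runs from $0$ to $1/2$ as $\kappa$ runs over $\R$, and thus joins the first two values in (c). For $\a<1$, we do not treat the degenerate points where $\kappa(z_0)=0$ and $v_0\ne0$.

\medskip

Consider now the killed semigroup $P^\Om_t\varphi(z)=\E_z[\varphi(Z_t);\,\tau>t]$. We measure distances in phase space by
$$\|(x,v)\|\;=\;|x|^{\frac1{1+\a}}+|v|,$$
which is subadditive and respects the scaling of $Z$.

\begin{THEC} Fix $R>0$ and assume one of the following.

\smallskip

{\em (a)} $\a\in(0,2)$, $\Om$ is convex, and $\chi=\a/(\a+2)$.

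\smallskip

{\em (b)} $\a>1$, $\Om$ is of class $C^{1,\gamma}$ with $\gamma\a>1$, and $\chi=\a/(\a+2)$.

\smallskip

{\em (c)} $\a=1$, $\Om$ is of class $C^{2,\beta}$, and $\chi=\min\{\vartheta(x,v),\;(x,v)\in\Gamma,\;|v|\le R\}$.

\smallskip

\noindent Then there exists $C<\infty$ such that
\begin{equation}\label{holder}
|P^\Om_t\varphi(z)-P^\Om_t\varphi(z')|\;\le\;C\,\sup|\varphi|\,\left(\frac{\|z-z'\|}{t^{1/\a}}\right)^{\chi}
\end{equation}
for every bounded Borel $\varphi$, every $t\in(0,1]$ and all $z,z'\in\overline\Om\times\{|v|\le R\}$. In case {\em (a)}, $C$ depends only on the law of $L$. The exponent $\chi$ cannot be improved for any domain in cases {\em (b)} and {\em (c)}, nor for any $C^{2,\beta}$ domain in case {\em (a)}.

If $\a<1$ and $\Om$ is connected, of class $C^{2,\beta}$ and not convex, then for small $t$ the function $P_t^\Om 1$ has no continuous extension from $\Om\times\R^d$ to $\overline\Om\times\R^d$.
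\end{THEC}

Observe that for $\a=1$ and a connected non-convex domain, the optimal exponent decays like $R^{-2}$ as $R\to\infty$. The condition $\gamma\a>1$, which is that of Theorem A, cannot be relaxed to any $\gamma<1/\a$: see Remark \ref{last}.

Theorem C is a boundary regularity result for the fractional kinetic equation
$$\partial_tu\;=\;v\cdot\nabla_xu+\mathcal{L}_vu+f\quad\mbox{in }(0,\infty)\times\Om\times\R^d,$$
where $\mathcal L$ is the generator of $L$, with $u=u_0$ at $t=0$ and $u=g$ on $\{x\in\partial\Om,\,v\cdot n(x)>0\}$. Changing $v$ into $-v$ gives the usual inflow problem. We understand its solution in the probabilistic sense:
\begin{equation}\label{FK}
u(t,z)\;=\;P^\Om_tu_0(z)+\int_0^tP_s^\Om[f(t-s,\cdot)](z)\,ds+\E_z[g(t-\tau,Z_\tau);\,\tau\le t].
\end{equation}

\begin{COR} Let $u_0,f$ be bounded Borel functions and $g\in C_c^2(\R^{1+2d})$. In cases {\em (a)}, {\em (b)} and {\em (c)} of Theorem C, there exists $C<\infty$ such that
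$$|u(t,z)-u(t,z')|\;\le\;C\,t^{-\chi/\a}\,\|z-z'\|^\chi$$
for $t\in(0,1]$ and $z,z'\in\overline\Om\times\{|v|\le R\}$.
\end{COR}

For the local equation, that is $\a=2$, H\"older regularity at the grazing set was obtained by Hwang, Jang and Vel\'azquez \cite{HJV} on an interval, with the critical exponents $1/2$ in $v$ and $1/6$ in $x$. We refer to \cite{HJJ} for higher dimensions, and to \cite{Sil,Zhu} for rough coefficients. For $\a<2$ there is an interior theory \cite{IS}, and the one-dimensional process with a wall is studied in \cite{PS15,JP}. To the best of our knowledge, the optimal regularity up to the boundary was not known for any $\a<2$.

Theorem C can be viewed as a kinetic counterpart of the $C^{\a/2}$ estimate of Ros-Oton and Serra \cite{RS} for the fractional Laplacian, where the curvature plays no role. The dichotomy for $\a<1$ recalls the Boltzmann equation with cut-off, whose solutions are continuous away from the grazing set in strictly convex domains \cite{Guo} and may develop discontinuities in non-convex ones \cite{Kim}. Exponents involving an arctangent also occur for the half-Laplacian with a drift \cite{FR}. Only translation invariant operators $\mathcal L$ are considered here.

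\medskip

The value of $\theta$ enters our arguments only through (\ref{flat}). To prove Theorem A we replace the drift by kicks of the velocity at dyadic times. The effect of a kick has a constant sign. Hence the killing can be ignored just before the kick, and the smoothness of the free transition density becomes available. Theorem B follows by a Taylor expansion and a control of the transverse motion. Theorem C combines a boundary decay estimate with interior smoothing, as is classical for elliptic equations. The scale at which we switch from one to the other is read off the free trajectory of the particle.

\section{Proof of Theorem A}

\subsection{Two lemmas} In this paragraph $L$ is a strictly $\a$-stable process in $\R^d$ whose characteristic exponent satisfies ${\rm Re}\,\Psi(\xi)\le-c|\xi|^\a$. This covers both settings of the introduction. The letters $c,C$ denote positive constants which may change from line to line. Set $L_t^*=\sup_{s\le t}|L_s|$ and $W_t=(I_t,L_t)$, so that
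$$\|W_t\|\;\le\; t^{1/\a}+2L^*_t .$$
The standard bound $\Pb[L_t^*>a]\le Cta^{-\a}$, see Chapter VIII in \cite{Ber}, gives for $0<q<\a$
\begin{equation}\label{tail}
\E[(L^*_t)^q]\,\le\,Ct^{q/\a}\qquad\mbox{and}\qquad\E[(L_t^*)^q;\,L^*_t>a]\,\le\,Ct\,a^{q-\a}.
\end{equation}
The first lemma is a weighted gradient estimate. The splitting of the jumps in its proof is well known, see e.g. \cite{SSW}.

\begin{lemma}\label{smooth}
Let $0<q<\a$ and $B>0$. Suppose that $|f(w)|\le(1+t^{-1/\a}\|w\|)^q$ on $\R^{2d}$, and that $k=(k_1,k_2)$ satisfies $\delta=t^{-1-1/\a}|k_1|+t^{-1/\a}|k_2|\le B$. Then
$$|\E[f(W_t+k)]-\E[f(W_t)]|\;\le\;C\delta,$$
where $C$ depends only on $q,B$ and the law of $L$.
\end{lemma}

\begin{proof}
By scaling we may take $t=1$. Write $L=L'+L''$, where $L''$ is the compound Poisson process of the jumps of norm larger than one, and accordingly $W_1=W'+W''$. The exponent $\Psi'$ of $L'$ is smooth, its derivatives have polynomial growth, and ${\rm Re}\,\Psi'(\xi)\le C-c|\xi|^\a$. The characteristic function of $W'$ is $\exp\int_0^1\Psi'(\xi_2+s\xi_1)\,ds$, and
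$$\int_0^1|\xi_2+s\xi_1|^\a\,ds\;\ge\; c\,|(\xi_1,\xi_2)|^\a$$
by homogeneity and compactness. Hence $W'$ has a density in the Schwartz class. Since $\E[\|W''\|^q]<\infty$, the density $p$ of $W_1$ satisfies $\int(1+\|w\|)^q|\nabla p(w)|\,dw<\infty$. It remains to integrate $p(w-k)-p(w)=-\int_0^1k\cdot\nabla p(w-sk)\,ds$ against $f$.
\end{proof}

The second lemma says that a polynomial conditioning does not change the order of magnitude of $L$.

\begin{lemma}\label{moment}
Let $0<\a\theta<q<\a\wedge1$, and let $\sigma$ be a stopping time such that $\Pb[\sigma>s]\le Bs^{-\theta}$ for all $s\le t$. Then
$$\E[(L^*_{2t})^q;\,\sigma>t]\;\le\;CB\,t^{q/\a-\theta}.$$
\end{lemma}

\begin{proof}
Put $t_i=2^{-i}t$ and $\Delta_i=\sup\{|L_s-L_{t_i}|,\,t_i\le s\le2t_i\}$. Since $q<1$, one has $(L_{2t}^*)^q\le\sum_{i\ge0}\Delta_i^q$. The event $\{\sigma>t_i\}$ contains $\{\sigma>t\}$ and is independent of $\Delta_i$. By (\ref{tail}), the expectation is at most $CB\sum_{i\ge0}t_i^{q/\a-\theta}$.
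\end{proof}

\subsection{A uniform estimate} Until the end of this section, $L$ is real. Set
$$F_t(x,y)\;=\;\Pb[x+ys+I_s<0\;\;\forall s\in[0,t]].$$
This function is non-increasing in $t$, $x$ and $y$. Comparing $z=(x,y)$ with $(-\|z\|^{1+\a},-\|z\|)$, we deduce from (\ref{flat}) and scaling that
\begin{equation}\label{F}
F_t(z)\,\le\,C\|z\|^\chi\, t^{-\theta}\quad(z\in\R^2,\;t>0)\qquad\mbox{and}\qquad F_t(-1,1)\,\ge\,c\,t^{-\theta}\quad(t\ge1).
\end{equation}

\begin{proposition}\label{drift}
Assume $\gamma\a>1$ and $\mu\ge1$. There exist $c,C,t_0>0$ such that

\smallskip

{\em (a)} $\;\Pb[I_s\le\mu(rs+s^{1+\gamma})\;\;\forall s\in[r^\a,t]]\,\le\,Cr^\chi t^{-\theta}\;$ for $0<r^\a\le t\le1$,

\smallskip

{\em (b)} $\;\Pb[I_s<r^{1+\a}-\mu s^{1+\gamma}\;\;\forall s\in[0,t]]\,\ge\,c\,r^\chi t^{-\theta}\;$ for $0<r^\a\le t\le t_0$.
\end{proposition}

\begin{proof}
We rescale time by $r^\a$ and $I$ by $r^{1+\a}$. This replaces $r$ by $1$ and $\mu s^{1+\gamma}$ by $\mu's^{1+\gamma}$, with $\mu'=\mu r^{\a\gamma-1}$. By monotonicity we may suppose that the new horizon is $2^J$, with $J\ge1$ and $t/2\le r^\a2^J\le2t$. Introduce
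$$k_j\,=\,(1+\gamma)\,2^{(j+1)\gamma}\mu'\qquad\mbox{and}\qquad H(s)\,=\,k_0s+\sum_{j\ge1}k_j(s-2^j)^+ .$$
Comparing derivatives shows that $H(s)\ge\mu's^{1+\gamma}$. The relative sizes $\delta_j=2^{-j/\a}k_j$ are equal to $C(r^\a2^j)^{\gamma-1/\a}$, whence
\begin{equation}\label{sum}
\sum_{j=0}^J\delta_j\;\le\;C\,t^{\gamma-1/\a}.
\end{equation}
Let $\sigma$ be the first zero of the process
$$Y_s\,=\,-1-\mu s-H(s)+I_s\quad\mbox{in case (a),}\qquad\quad Y_s\,=\,-1+H(s)+I_s\quad\mbox{in case (b).}$$
In case (b) it is enough to bound $\Pb[\sigma>2^J]$ from below. In case (a) we use the fact that two non-increasing functionals of a real L\'evy process are positively correlated, which is the association lemma in Section 3.3 of \cite{PS19}. The rescaled event of (a), intersected with $\{L_s\le1\;\forall s\le1\}$, is contained in $\{\sigma>2^J\}$. Since $\Pb[L_s\le1\;\forall s\le1]>0$, it is enough to bound $\Pb[\sigma>2^J]$ from above.

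The pair formed by $Y$ and its velocity starts from $z_0=(-1,-\mu-k_0)$ in case (a), and from $z_0=(-1,k_0)$ in case (b). It evolves as a Kolmogorov process, except that at each time $2^j$, $j\ge1$, it is shifted by $e_j=(0,-k_j)$ in case (a) and by $e_j=(0,k_j)$ in case (b). Let $\zeta_j$ be its value at time $2^j$, before the shift. Fix $1\le i\le J$ and set
$$u_j\;=\;\E[F_{2^i-2^j}(\zeta_j);\,\sigma>2^j],\qquad1\le j\le i.$$
Then $u_i=\Pb[\sigma>2^i]$. By the Markov property, $u_1=F_{2^i}(z_0)$ and, for $j<i$,
$$u_{j+1}-u_j\;=\;\E[F_{2^i-2^j}(\zeta_j+e_j)-F_{2^i-2^j}(\zeta_j);\,\sigma>2^j].$$
The integrand has a constant sign because $F$ is monotone. The absolute value of the expectation can therefore only increase if $\{\sigma>2^j\}$ is replaced by $\{\sigma>2^{j-1}\}$.

Given the past at time $2^{j-1}$, we have $\zeta_j=\zeta+W$, where $W$ is an independent copy of $W_{2^{j-1}}$ and $\zeta$ is known. By (\ref{sum}), $\|\zeta\|\le C(2^{j/\a}+L^*_{2^{j-1}})$. Since $2^i-2^j\ge2^{i-1}$, the upper bound in (\ref{F}) and Lemma \ref{smooth} yield
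$$|u_{j+1}-u_j|\;\le\;C\delta_j\,2^{-i\theta}\;\E[(2^{j/\a}+L^*_{2^{j-1}})^\chi;\,\sigma>2^{j-1}].$$
Put $m_j=\sup\{s^\theta\,\Pb[\sigma>s],\,s\le2^j\}$ and choose $q\in(\chi,\a\wedge1)$. One has
$$(2^{j/\a}+L^*_{2^{j-1}})^\chi\;\le\;2^{j\theta}\,\big(1+2^{-jq/\a}(L^*_{2^{j}})^q\big),$$
so that the last expectation is at most $Cm_{j-1}$ by Lemma \ref{moment}. Summing over $j$, we obtain
\begin{equation}\label{gron}
2^{i\theta}\,\big|\Pb[\sigma>2^i]-F_{2^i}(z_0)\big|\;\le\;C\sum_{j=1}^{i-1}\delta_j\,m_{j-1}.
\end{equation}

In case (a), (\ref{gron}) and (\ref{F}) give $m_i\le C+C\sum_{j<i}\delta_jm_j$ for all $i\le J$. The discrete Gronwall lemma and (\ref{sum}) imply $m_J\le C$, as required.

In case (b), $\Pb[\sigma>s]\le F_s(-1,0)$, so that $m_j\le C$ for all $j$. If $t_0$ is small then $k_0=\delta_0\le1$, and (\ref{gron}), (\ref{F}) and (\ref{sum}) give
$$2^{J\theta}\,\Pb[\sigma>2^J]\;\ge\;c-Ct_0^{\gamma-1/\a}.$$
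The right-hand side is positive for $t_0$ small enough.
\end{proof}

\subsection{End of the proof} The case $\mu\ge0$ of Theorem A is Theorem C in \cite{PS19}. If $\mu<0$, the lower bound follows from (\ref{flat}) by scaling and comparison. For the upper bound, take $r=\eps^{1/(1+\a)}$. Then $\eps\le rs$ for $s\ge r^\a$, and Proposition \ref{drift} (a) applies with $t=1$.
\qed

\section{Proof of Theorem B}

\subsection{Control of the transverse motion} From now on $L$ is the symmetric $d$-dimensional process of the introduction. For $p\ne0$, the process $p\cdot L/N(p)$ is a standard symmetric stable process, whose law does not depend on $p$. We will consider positive multiples $\tL$ of
$$s\;\mapsto\;\frac{p\cdot L_s}{N(p)}+\omega s,$$
where $\omega=0$ unless $\a=1$, and we write $\tI$ for the integral of $\tL$. The process $\tL$ is strictly stable, and $\theta$ and $\chi=\a\theta$ now refer to it. If $\omega=0$ then $\theta=1/(\a+2)$. If $\a=1$ then $\rho=1/2+(\arctan\omega)/\pi$, so that
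\begin{equation}\label{theta}
\theta\;=\;\frac{\rho}{2-\rho}\;=\;\frac{\pi+2\arctan\omega}{3\pi-2\arctan\omega},
\end{equation}
which is an increasing function of $\omega$. We call $\eta$ \emph{admissible} if
$$0\;\le\;\eta\;<\;\frac1\a-\frac{\theta}{\a\wedge1},$$
and we then set $G_s=\{|L_u|\le u^\eta\;\forall u\in(0,s]\}$. The value $\eta=0$ is always admissible, and $|I_s|\le s^{1+\eta}$ on $G_s$.

\begin{proposition}\label{transfer}
Assume that $\eta$ is admissible, $\gamma\a>1$ and $\mu\ge1$. There exist $c,C,t_0>0$, depending only on these parameters and on the laws of $L$ and $\tL$, such that the following holds.

\smallskip

{\em (a)} Let $0<r^\a\le t\le1$. Suppose that $\tI_s<\mu(rs+s^{1+\gamma})$ whenever $s\in[r^\a,t]$, $\tau>s$ and $G_s$ occurs. Then $\Pb[\tau>t]\le Cr^\chi t^{-\theta}$.

\smallskip

{\em (b)} For $0<r^\a\le t\le t_0$, the event $G_t\cap\{\tI_s<r^{1+\a}-\mu s^{1+\gamma}\;\forall s\le t\}$ has probability at least $c\,r^\chi t^{-\theta}$.
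\end{proposition}

\begin{proof}
Since $\eta$ is admissible, we can choose $q\in(\chi,\a\wedge1)$ such that $\nu=q(1/\a-\eta)-\theta>0$. Let $\sigma$ be a stopping time with $\Pb[\sigma>s]\le Cr^\chi s^{-\theta}$ for all $s\le t$. If $G_{\sigma\wedge t}$ fails, then $\sigma>s$ and $L^*_{2s}>s^\eta$ for some $s$ of the form $2^{-j}t$, $j\ge1$. By Markov's inequality and Lemma \ref{moment},
\begin{equation}\label{bad}
\Pb[G_{\sigma\wedge t}^c]\;\le\;Cr^\chi\sum_{j\ge1}(2^{-j}t)^{\nu}\;\le\;Cr^\chi t^\nu.
\end{equation}

For (a), take $\sigma=\inf\{s\ge r^\a,\;\tI_s\ge\mu(rs+s^{1+\gamma})\}$. It satisfies the required bound by Proposition \ref{drift} (a), this bound being trivial for $s<r^\a$. The assumption implies that $\{\tau>t\}\subset\{\sigma>t\}\cup G^c_{\sigma\wedge t}$, and we conclude by (\ref{bad}).

For (b), take $\sigma=\inf\{s\ge0,\;\tI_s\ge r^{1+\a}-\mu s^{1+\gamma}\}$, which satisfies the required bound by (\ref{F}). By Proposition \ref{drift} (b) and (\ref{bad}), the probability of the event is at least $r^\chi(ct^{-\theta}-Ct^\nu)$. It suffices to decrease $t_0$.
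\end{proof}

\subsection{The cases where the noise is not dominated} Normalize $\Phi$ so that $\nabla\Phi(x_0)=n$, and write $\kappa=\kappa(z_0)$. Under $\Pb_{(x_0-\eps n,v_0)}$ we have
$$X_s-x_0\;=\;-\eps n+sv_0+I_s,\qquad\mbox{with }n\cdot v_0=0.$$
If $\Om$ is of class $C^{2,\beta}$, then Taylor's formula gives
\begin{equation}\label{taylor}
\Phi(X_s)\;=\;-\eps+n\cdot I_s+\frac{\kappa s^2}{2}+O\big(\eps^2+\eps s+s|I_s|+s^{2+\beta}\big)
\end{equation}
as long as $|I_s|\le s\le1$.

We treat together case (a), case (b), and case (c) with $v_0=0$. We claim that there exist a process $\tL$, an admissible $\eta$, an exponent $\gamma'>1/\a$ and $\mu\ge1$ such that, for $\eps$ and $s$ small enough,
\begin{equation}\label{sandwich}
|\Phi(X_s)+\eps-\tI_s|\;\le\;\eps/2+\mu s^{1+\gamma'}\qquad\mbox{on }G_s.
\end{equation}

In case (a), take $\tL=n\cdot L$ and $\eta=0$. The left-hand side is at most $C(\eps+s)^{1+\gamma}$, and $\gamma'=\gamma$ is suitable.

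In case (b), take $\tL_s=n\cdot L_s+\kappa s$, for which $\theta=\vartheta(z_0)$ by (\ref{theta}). Choose $0<\eta<\min(\beta,1-\theta)$. Then (\ref{taylor}) gives the claim with $\gamma'=1+\eta$.

In case (c) with $v_0=0$, take $\tL=n\cdot L$. Since $\theta<1/2$, we can choose
$$\frac{1-\a}{2\a}\;<\;\eta\;<\;\frac{1-\theta}{\a}\cdot$$
The left-hand side of (\ref{sandwich}) is at most $C(\eps+s^{1+\eta})^2$, and $\gamma'=1+2\eta>1/\a$ is suitable.

Now let $t$ be small and fixed, and put $r=(\eps/2)^{1/(1+\a)}$. If $\tau>s\ge r^\a$ and $G_s$ occurs, then (\ref{sandwich}) gives
$$\tI_s\;<\;3r^{1+\a}+\mu s^{1+\gamma'}\;\le\;3\mu(rs+s^{1+\gamma'}).$$
Conversely, (\ref{sandwich}) shows that $\tau>t$ on the event of Proposition \ref{transfer} (b), with $\gamma'$ in place of $\gamma$. The two parts of that proposition yield
$$\Pb_{(x_0-\eps n,v_0)}[\tau>t]\;\asymp\;r^\chi\;\asymp\;\eps^{\frac{\a\theta}{\a+1}},$$
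which is the required estimate in the three cases.

\subsection{The cases where the curvature dominates} Assume $\a<1$ and $\kappa\ne0$. The process $L$ is then the sum of its jumps, and $L_s/s\to0$ a.s. as $s\to0$, by Theorem 43.20 in \cite{Sato}. Let $\Pi$ be its L\'evy measure and set $\delta=|\kappa|/8$.

Suppose first $\kappa<0$. For $t$ small, the event $\{|L_s|\le\delta s\;\forall s\le t\}$ has probability at least $1/2$. On this event, (\ref{taylor}) shows that $\Phi(X_s)<0$ for all $s\le t$ and all small $\eps$. Hence $\lambda=0$.

Suppose next $\kappa>0$. If $\sum_{u\le s}|\Delta L_u|\le\delta s$, then $|I_s|\le\delta s^2$, and (\ref{taylor}) gives $\Phi(X_s)\ge-2\eps+\kappa s^2/4$ for $s$ and $\eps$ small. Set $s_\eps=\sqrt{8\eps/\kappa}$. For $s_\eps\le s\le t$, the event $\{\tau>s\}$ thus forces
$$\sum_{u\le s\wedge\tau}\left(\frac{|\Delta L_u|}{\delta s}\wedge1\right)\;\ge\;1.$$
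By the compensation formula and the homogeneity of $\Pi$, we deduce
$$\Pb[\tau>s]\;\le\;\E[\tau\wedge s]\int\left(\frac{|w|}{\delta s}\wedge1\right)\Pi(dw)\;=\;Cs^{-\a}\,\E[\tau\wedge s].$$
The function $m(s)=\E[\tau\wedge s]$ therefore satisfies $m'\le Cs^{-\a}m$ a.e. on $[s_\eps,t]$, and $m(s_\eps)\le s_\eps$. Since $s^{-\a}$ is integrable at zero, we get $m(t)\le Cs_\eps$, whence $\Pb[\tau>t]\le Ct^{-\a}\sqrt\eps$.

For the lower bound, choose a bounded Borel set $A\subset\{w,\,n\cdot w\le-1\}$ with $\Pi(A)>0$. Let $L'$ be the process $L$ deprived of its jumps in $A$. It is independent of these jumps, and $L'_s/s\to0$ a.s. Fix $a>0$ and consider the event that $|L'_s|\le s$ for all $s\le t$, and that $L$ has exactly one jump in $A$ before time $t$, occurring at a time $s_0\le a\sqrt\eps$. For $t$ small, its probability is at least $c\,a\sqrt\eps$. On this event,
$$\Phi(X_s)\;\le\;-\eps-(s-s_0)^++C(\eps+s)^2,\qquad s\le t,$$
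with $C$ independent of $a,t,\eps$. If $a$ and $\eps$ are small, the right-hand side is negative for $s\le2a\sqrt\eps$. If $t$ is small, it is also negative for $2a\sqrt\eps\le s\le t$, because then $s-s_0\ge s/2$. Hence $\tau>t$ on this event, and $\lambda=1/2$.
\qed

\section{Proof of Theorem C}

In the first three paragraphs we assume (a), (b) or (c), and we put $\theta=\chi/\a$. In case (c), $\theta$ is given by (\ref{theta}) with $\omega$ equal to
$$\omega_R\;=\;\min\{\omega(x,v),\;(x,v)\in\Gamma,\;|v|\le R\}.$$
Taking $v=0$ shows that $\omega_R\le0$. Therefore, in all three cases,
\begin{equation}\label{room}
\chi\;\le\;\frac{\a}{\a+2}\;<\;\frac{\a}{\a+1}\cdot
\end{equation}

\subsection{A convexity inequality} In cases (b) and (c), set $p(x)=\nabla\Phi(x)$. In case (a), define
$$\Phi(x)\;=\;\max_{|p|=1}\Big\{p\cdot x-\sup_{y\in\Om}p\cdot y\Big\}$$
and let $p(x)$ be a maximizer. In all cases $\Om=\{\Phi<0\}$, $\overline\Om=\{\Phi\le0\}$, the function $\Phi$ has a finite Lipschitz constant $\ell$, and
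\begin{equation}\label{sub}
\Phi(x')\;\ge\;\Phi(x)+p(x)\cdot(x'-x)-M|x'-x|^{1+1/\a},\qquad x,x'\in\R^d,
\end{equation}
for some $M\ge0$. In case (a) one has $\ell=1$, $M=0$ and $|p|=1$, which will make all the constants below independent of $\Om$ and $R$.

Let $x\in\overline\Om$, $w\in\R^d$ and $0<s\le u$. Apply (\ref{sub}) at the point $x+sw$, first with $x'=x$ and then with $x'=x+uw$. Adding the two inequalities with the weights $1-s/u$ and $s/u$, and using $\Phi(x)\le0$, we obtain
\begin{equation}\label{slope}
\frac{\Phi(x+sw)}{s}\;\le\;\frac{\Phi(x+uw)}{u}\,+\,2M|w|^{1+1/\a}u^{1/\a}.
\end{equation}

\subsection{The decay estimate} The next lemma bounds the survival probability when the free trajectory is close to the complement of $\Om$ at time $r^\a$. It covers at once the points near $\Gamma$ and those which are about to exit transversally.

\begin{lemma}\label{decay}
For every $\Lambda\ge1$ there exists $C<\infty$ with the following property. If $r\in(0,1]$, $x\in\overline\Om$, $|v|\le R+\Lambda r$ and $\Phi(x+r^\a v)\ge-\Lambda r^{1+\a}$, then
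$$\Pb_{(x,v)}[\tau>t]\;\le\;Cr^\chi t^{-\theta},\qquad t\in(0,1].$$
\end{lemma}

\begin{proof}
Put $u=r^\a$, $y=x+uv$, $p=p(y)$ and $b=p\cdot v$. By monotonicity in $t$, and since probabilities are at most one, we may suppose $2u\le t\le t_1$ for a small constant $t_1$. Applying (\ref{sub}) at $y$ with $x'=x$ gives
\begin{equation}\label{b}
b\;\ge\;-Cr.
\end{equation}
In cases (b) and (c), the point $y$ is within distance $Cu$ of $\partial\Om$. Indeed, either $y\notin\Om$ and the segment $[x,y]$ meets $\partial\Om$, or $y\in\Om$ and $|\Phi(y)|\le\Lambda u$. Hence $c\le N(p)\le C$ in all cases, if $t_1$ is small.

Let $s\in[2u,t]$ be such that $\tau>s$ and $G_s$ occurs. Then $\Phi(X_s)<0$ and
$$X_s-y\;=\;(s-u)v+I_s.$$

In cases (a) and (b), take $\eta=0$. Using (\ref{sub}) in case (a), and Taylor's formula at $y$ in case (b), we get
$$0\;>\;-\Lambda r^{1+\a}+(s-u)b+p\cdot I_s-Cs^{1+\gamma}.$$
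In case (a) the last term is absent, and we fix any $\gamma>1/\a$. By (\ref{b}), the integral of $\tL=p\cdot L/N(p)$ satisfies $\tI_s<C(rs+s^{1+\gamma})$. The law of $\tL$ does not depend on $p$, and Proposition \ref{transfer} (a), with $2^{1/\a}r$ in place of $r$, concludes the proof.

In case (c) we have $u=r$. Take $0<\eta<\min(\beta,1-\theta)$. Taylor's formula at $y$ now gives
\begin{equation}\label{second}
0\;>\;(s-u)b+p\cdot I_s+\frac{s^2}2\,\nabla^2\Phi(y)(v,v)-C(rs+s^{2+\eta}).
\end{equation}
Let $x_0\in\partial\Om$ be a nearest point to $y$. Let $v_0$ be the projection of $v$ on the tangent space at $x_0$, shortened if necessary so that $|v_0|\le R$. Then $|y-x_0|\le Cr$ and $|v-v_0|\le C(|b|+r)$. Moreover
$$\nabla^2\Phi(x_0)(v_0,v_0)\;=\;N(\nabla\Phi(x_0))\,\omega(x_0,v_0)\;\ge\;N(\nabla\Phi(x_0))\,\omega_R,$$
and $N$ is a norm because $\a=1$. It follows that
$$\nabla^2\Phi(y)(v,v)\;\ge\;N(p)\,\omega_R-C(|b|+r^\beta).$$
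We insert this in (\ref{second}). On the one hand, $r^\beta s^2\le s^{2+\eta}$ because $r\le s\le 1$. On the other hand, $(s-u)b-Cs^2|b|\ge-Crs$ by (\ref{b}), because $s-u\ge s/2$ and $t_1$ is small. The integral of $\tL_s=p\cdot L_s/N(p)+\omega_Rs$ therefore satisfies $\tI_s<C(rs+s^{2+\eta})$. The law of $\tL$ is again fixed, its exponent is $\theta$, and we conclude by Proposition \ref{transfer} (a) with $\gamma=1+\eta$.
\end{proof}

\subsection{The H\"older estimate} Let $|\varphi|\le1$, and extend $U_t=P^\Om_t\varphi$ by zero outside $\overline\Om\times\R^d$. Fix $z=(x,v)$ and $z'=(x',v')$ as in the theorem, and put
$$r\,=\,\|z-z'\|,\qquad K_1\,=\,(t/2)^{1/\a},\qquad\Lambda_0\,=\,3\ell+2M(R+2)^{1+1/\a}.$$
We may suppose $0<r\le K_1$, since otherwise (\ref{holder}) is trivial. Say that $K\in(0,1]$ is \emph{safe} if
$$\Phi(x+K^\a v)\;<\;-\Lambda_0K^{1+\a}.$$

If $r$ is not safe, then both $z$ and $z'$ satisfy the assumption of Lemma \ref{decay} with $\Lambda=1+\Lambda_0+2\ell$. Hence $|U_t(z)|+|U_t(z')|\le Cr^\chi t^{-\theta}$, which gives (\ref{holder}).

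Suppose now that $r$ is safe, and let $K$ be the largest safe number of the form $2^jr\le K_1$. Set
$$s\;=\;K^\a(r/K)^{\frac\a{\a+1}}\qquad\mbox{and}\qquad z_s\;=\;(x+sv,v).$$
Then $r^\a\le s\le K^\a\le t/2$. We need two facts.

The first one is that, starting from $z$ or from $z'$,
\begin{equation}\label{stay}
\{\tau\le s\}\;\subset\;\{L_s^*>K\}.
\end{equation}
It suffices to consider $z'$, the argument for $z$ being the same. If $L^*_s\le K$ and $0<s'\le s$, then $X_{s'}=x'+s'w$ for some $w$ with $|w-v|\le2K$. Thus
$$\Phi(x'+K^\a w)\;<\;(3\ell-\Lambda_0)K^{1+\a}.$$
By (\ref{slope}) with $u=K^\a$ and the choice of $\Lambda_0$, we get $\Phi(X_{s'})<0$. This proves (\ref{stay}).

The second fact is the growth bound
\begin{equation}\label{growth}
|U_{t-s}(z_s+w)|\;\le\;Ct^{-\theta}(K+\|w\|)^\chi,\qquad w\in\R^{2d}.
\end{equation}
Put $k=2(K+\|w\|)$ and $z_s+w=(x'',v'')$. The bound is trivial if $k\ge K_1$ or if $x''\notin\overline\Om$. Otherwise $2K<K_1$, so that $2K$ is not safe. The time $u=s+k^\a$ lies between $(2K)^\a$ and $2k^\a$, and (\ref{slope}) gives
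$$\frac{\Phi(x+uv)}u\;\ge\;\frac{\Phi(x+(2K)^\a v)}{(2K)^\a}-Cu^{1/\a}\;\ge\;-Ck.$$
Since $|x''+k^\a v''-(x+uv)|\le2k^{1+\a}$, we obtain $\Phi(x''+k^\a v'')\ge-Ck^{1+\a}$. Besides, $|v''|\le R+k$. Lemma \ref{decay}, applied at scale $k$ and at time $t-s\ge t/2$, proves (\ref{growth}).

We can now compare $U_t(z)$ and $U_t(z')$. Starting from $z$ one has $Z_s=z_s+W_s$. Starting from $z'$ one has $Z_s=z_s+h+W_s$, with
$$h\;=\;(x'-x+s(v'-v),\;v'-v).$$
The quantity $\delta$ associated with $h$ and $s$ in Lemma \ref{smooth} is at most $3rs^{-1/\a}\le3$, and $\|h\|\le CK$. By the Markov property,
$$U_t(z)\;=\;\E_z[U_{t-s}(Z_s)]\,-\,\E_z[U_{t-s}(Z_s);\,\tau\le s],$$
and similarly for $z'$. By (\ref{stay}), (\ref{growth}) and (\ref{tail}), the second term is bounded in absolute value, for both starting points, by
$$Ct^{-\theta}\,\E[(L_s^*)^\chi;\,L_s^*>K]\;\le\;Ct^{-\theta}K^\chi\,\frac{s}{K^\a}\cdot$$
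By (\ref{growth}), the inequality $s^{1/\a}\le K$ and Lemma \ref{smooth}, the two first terms differ by at most
$$Ct^{-\theta}K^\chi\,\frac{r}{s^{1/\a}}\cdot$$
Our choice of $s$ makes both fractions equal to $(r/K)^{\a/(\a+1)}$. Using (\ref{room}) and $r\le K$, we finally obtain
$$|U_t(z)-U_t(z')|\;\le\;Ct^{-\theta}K^\chi(r/K)^{\frac\a{\a+1}}\;\le\;Ct^{-\theta}r^\chi,$$
which is (\ref{holder}).

\subsection{Optimality and loss of continuity} In cases (a) and (b), with the smoothness assumed in the statement, take any $z_0=(x_0,0)\in\Gamma$. In case (c), take $z_0=(x_0,v_0)\in\Gamma$ realizing the minimum which defines $\chi$. Set $z_\eps=(x_0-\eps n,v_0)$. For $t$ small, Theorem B gives
$$P^\Om_t1(z_\eps)\;\asymp\;\eps^{\frac\chi{\a+1}}\;=\;\|z_\eps-z_0\|^\chi.$$
By (\ref{holder}) this forces $P^\Om_t1(z_0)=0$, so that no larger exponent is possible.

Assume last that $\a<1$ and that $\Om$ is connected, of class $C^{2,\beta}$ and not convex. A connected $C^2$ open set whose second fundamental form is everywhere non-negative is convex. Hence there exists $z_0\in\Gamma$ with $\kappa(z_0)<0$. By Theorem B (c), $P^\Om_t1(x_0-\eps n,v_0)$ stays bounded away from zero as $\eps\to0$. On the other hand, for every fixed $\delta>0$, the right-continuity of $L$ shows that the exit time from $(x_0-\eps n,v_0+\delta n)$ tends to zero a.s. as $\eps\to0$. Thus $P^\Om_t1$ takes arbitrarily small values at points of $\Om\times\R^d$ arbitrarily close to $z_0$, and has no limit at $z_0$. This completes the proof of Theorem C.
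\qed

\subsection{Proof of the Corollary} The function $\tilde f=f+(v\cdot\nabla_x+\mathcal L_v-\partial_t)g$ is bounded. Dynkin's formula for $g$ at time $\tau\wedge t$ turns (\ref{FK}) into
$$u(t,z)\;=\;g(t,z)+P_t^\Om[u_0-g(0,\cdot)](z)+\int_0^tP^\Om_s[\tilde f(t-s,\cdot)](z)\,ds.$$
The first term is bounded and Lipschitz. We apply (\ref{holder}) to the other two, noting that $s^{-\chi/\a}$ is integrable at zero because $\chi<\a$.
\qed

\begin{remark}\label{last}
Let $d\ge2$ and $0<\gamma<\min(1,1/\a)$. Suppose that $\Om$ is of class $C^{1,\gamma}$ and coincides near the origin with
$$\{(x',x_d)\in\R^{d-1}\times\R,\;x_d<|x'|^{1+\gamma}\}.$$
The tail bound on $L^*$ and the Borel--Cantelli lemma show that $L_s^*=o(s^\gamma)$ a.s. as $s\to0$. Start the particle from $-\eps e_d$ with velocity $e_1$. For small $s$ and uniformly in $\eps$, its last coordinate is at most $o(s^{1+\gamma})$, whereas its first coordinate is at least $s/2$. Hence, for small $t$, the survival probability does not tend to zero with $\eps$, and $P_t^\Om1$ has no limit at $(0,e_1)$, by the argument used at the end of the proof of Theorem C. The threshold $1/\a$ in Theorems B (a) and C (b) is therefore sharp.
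\end{remark}

\end{document}
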